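\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PG}{\mathcal{P}_G}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\title{A fixed-point algorithm for matrix projections with\\ square-root dependence on the condition number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bures projection of a positive definite matrix onto the matrices that are invariant under a symmetry, which includes the Bures-Wasserstein barycenter. The best known dimension-independent guarantees require a number of iterations linear in the condition number $\kappa$. We show that the fixed-point update of Brahmachari, Rubboli and Tomamichel, carried out in the logarithmic domain, contracts the relative entropy to the solution by the factor $1-1/\sqrt{\kappa}$ at every step, for every group and every dimension. The method needs no step size or projection, and it is the original algorithm whenever the invariant matrices commute. For the original algorithm and an arbitrary group, we prove a rate of the same order after an initial phase, and we find the exact worst-case asymptotic rate. The order $\sqrt{\kappa}$ is optimal for both algorithms. For singular inputs in dimension $d$, we obtain relative error $(\log d)/n$ after $n$ iterations.
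\end{abstract}

\section{Introduction}

Let $R$ be a positive matrix and let $\{U_g\}_{g\in G}$ be a projective unitary representation of a finite group. We are interested in the problem
\begin{equation}\label{eq:problem}
  \argmin_{S\in\PG} B(R,S)^2 ,
\end{equation}
where $B$ is the Bures distance and $\PG$ is the set of positive semidefinite matrices that commute with every $U_g$. Its instances include the fidelity of coherence, the max-conditional entropy, and the Bures-Wasserstein barycenter
\begin{equation}\label{eq:bary}
  \argmin_{S\geq 0}\sum_{j=1}^m \omega_j B(X_j,S)^2
\end{equation}
of positive matrices $X_j$ with weights $\omega_j$.

The standard method for~\eqref{eq:bary} is the fixed-point iteration of \'Alvarez-Esteban et al.~\cite{AE}, see also~\cite{BJL}. Chewi et al.~\cite{CMRS} proved a dimension-dependent linear rate for it, and Sra~\cite{Sra} extended linear convergence to $p$-Bures-Wasserstein barycenters. Brahmachari, Rubboli and Tomamichel~\cite{BRT} generalized the iteration to~\eqref{eq:problem} and proved that the error decays as $(1-1/\xi)^n$. Their $\xi$ equals $\kappa^{3/2}$ when the invariant matrices commute, where $\kappa$ is the condition number defined in~\eqref{eq:kappa} below. In general it contains a ratio of determinants that can be exponential in the dimension.

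Several works remove the dimension. Altschuler et al.~\cite{ACGS} do so for the barycenter by taking a small step size, with $\xi$ of order $\kappa^{5/2}$. Afham~\cite{Afham} keeps the unit step, clips the eigenvalues of each iterate, and obtains $\xi=\kappa^{3/2}$ for both problems. Most recently, $\xi=2\kappa$ was proved for the unmodified iteration in a study of conditional independence repair~\cite{CIR}.\footnote{The definition of $\kappa$ varies slightly among these works. Ours is at most $\lmax(R)/\lmin(R)$. For the barycenter it is the refined condition number of~\cite{Afham}.} To our knowledge this is the best guarantee to date. These results bound the fraction of the error removed in a single step. We show in Section~\ref{sec:tight} that this fraction can really be of order $1/\kappa$, so a better global rate needs a different measure of progress.

In this work we lower the dependence from $\kappa$ to $\sqrt\kappa$. The update of~\cite{BRT} has the form $S\mapsto MSM$ for a positive matrix $M=M(S)$. We consider the update $S\mapsto\exp(\log S+2\log M)$, which is the same map when $S$ and $M$ commute, and we measure progress by the relative entropy to the solution. Our main result is that this quantity contracts by $1-1/\sqrt\kappa$ at each step. We also prove that the original update attains $\xi=2\sqrt\kappa$ for every group once the error is below an explicit threshold. A qubit example shows that $\sqrt\kappa$ is the optimal order for both updates.

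Updates in the logarithmic domain, with the trace controlled by the Golden-Thompson inequality, were used by Lin, Cheng and Li~\cite{LCL} for state tomography. Zhao~\cite{Zhao} extended them to a class of problems that contains the analogue of~\eqref{eq:bary} for rank-one data. Both works prove $O(1/n)$ rates. The use of a relative entropy to track progress goes back to Arimoto~\cite{Arimoto} and to Csisz\'ar and Tusn\'ady~\cite{CT}. We borrow these ideas. The new ingredients are the upper bound on the fidelity in Lemma~\ref{lem:sandwich} and its consequence for $\log M$ in Lemma~\ref{lem:log}, which produce the linear rate.

\medskip
\noindent\textbf{Structure of the manuscript.} After fixing notation in Section~\ref{sec:notation}, we state the algorithm and the results in Section~\ref{sec:results}. Section~\ref{sec:fixed} collects the bounds on which all proofs rest, and Sections~\ref{sec:proof1}--\ref{sec:proofcor} contain the proofs. Applications follow in Section~\ref{sec:qi}, and lower bounds in Section~\ref{sec:tight}.

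\section{Notation}\label{sec:notation}

All matrices are $d\times d$ and logarithms are natural. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_1$ for the trace norm, and $X\in[Y,Z]$ for $Y\le X\le Z$ in the Loewner order. The fidelity and the Bures distance are
\[
  F(R,S)=\|R^{1/2}S^{1/2}\|_1^2,\qquad B(R,S)^2=\Tr R+\Tr S-2F(R,S)^{1/2},
\]
and $F(R,YY^\dagger)^{1/2}=\|R^{1/2}Y\|_1$ for every matrix $Y$. For $X,Y>0$ we use the two divergences
\begin{align*}
  D(X\|Y)&=\Tr[X(\log X-\log Y)]-\Tr X+\Tr Y,\\
  Q(X\|Y)&=\Tr[XY^{-1/2}]+\Tr Y^{1/2}-2\Tr X^{1/2}.
\end{align*}

A matrix is invariant if it commutes with every $U_g$. The invariant matrices form a unital $*$-algebra. The average $\E(Z)=|G|^{-1}\sum_g U_gZU_g^\dagger$ is unital and positive. For invariant $X,Y$ it satisfies $\E(XZY)=X\E(Z)Y$ and $\Tr[XZ]=\Tr[X\E(Z)]$.

We use the following standard facts~\cite{BhatiaMA}. The square root and the logarithm are operator monotone, the square root is operator concave, and the square is operator convex. The Golden-Thompson inequality states that $\Tr e^{X+Y}\le\Tr[e^Xe^Y]$ for Hermitian $X,Y$. H\"older's inequality $\|XY\|_1\le\|X\|\|Y\|$ gives
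\begin{equation}\label{eq:amgm}
  2\|Y\|_1\le \Tr A^{-1}+\Tr[AYY^\dagger]\qquad\text{for all } A>0 .
\end{equation}
Finally, let $X$ and $Y$ be Hermitian, with eigenvalues $x_i,y_j$ and orthonormal eigenvectors $e_i,f_j$. Then, for any functions $\varphi$ and $\psi$,
\begin{equation}\label{eq:klein}
  \Tr[\varphi(X)\psi(Y)]=\sum_{i,j}p_{ij}\,\varphi(x_i)\psi(y_j),\qquad p_{ij}=|\langle e_i,f_j\rangle|^2 .
\end{equation}
For example, $Q(X\|Y)=\sum_{i,j}p_{ij}(\sqrt{x_i}-\sqrt{y_j})^2/\sqrt{y_j}\geq0$. Likewise $D(X\|Y)\ge0$.

\section{Fixed-point algorithms for matrix projections}\label{sec:results}

For $R>0$ we set
\begin{equation}\label{eq:kappa}
  \alpha=\lmin(R),\qquad \beta=\lmax(\E(R)),\qquad \kappa=\beta/\alpha .
\end{equation}
We denote the solution of~\eqref{eq:problem} by $T$ and the error by $\Delta(S)=B(R,S)^2-B(R,T)^2$. For an invariant $S>0$, define the invariant matrices
\begin{gather}
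  M(S)=S^{-1/2}\,\E\big((S^{1/2}RS^{1/2})^{1/2}\big)\,S^{-1/2},\label{eq:M}\\
  K(S)=M(S)\,S\,M(S),\qquad L(S)=\exp\big(\log S+2\log M(S)\big).\label{eq:KL}
\end{gather}
The algorithm of~\cite{BRT} iterates $K$ from the initial point $\E(R^{1/2})^2=K(I)=L(I)$. We call it the \emph{original algorithm}. Our algorithm iterates $L$ instead.

\begin{algorithm}[H]
\caption{Logarithmic fixed-point algorithm}\label{alg:log}
\begin{algorithmic}[1]
\Require Matrix $R$, number of iterations $n$
\State $S_0=\E(R^{1/2})^2$
\For{$k=1,\dots,n$}
  \State $S_k=\exp\big(\log S_{k-1}+2\log M(S_{k-1})\big)$
\EndFor
\Ensure $S_n$
\end{algorithmic}
\end{algorithm}

The algorithm does not use $\alpha$ or $\beta$. The eigendecomposition that evaluates the exponential also gives $S_k^{\pm1/2}$ for the next step. Compared with the original algorithm, a step therefore needs one more eigendecomposition, that of $M$. If the invariant matrices commute, then $L=K$ and the two algorithms are identical.

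\begin{theorem}\label{thm:main}
Let $R>0$. The iterates of Algorithm~\ref{alg:log} lie in $[\alpha I,\beta I]$, and for all $n\ge0$
\begin{equation}\label{eq:contraction}
  D(T\|S_{n+1})\le\Big(1-\frac1{\sqrt\kappa}\Big)D(T\|S_n),
\end{equation}
\begin{equation}\label{eq:mainrate}
  \Delta(S_n)\le\Big(1-\frac1{\sqrt\kappa}\Big)^nD(T\|S_0)\le2\kappa\Big(1-\frac1{\sqrt\kappa}\Big)^n\Delta(S_0).
\end{equation}
In particular, $\sqrt\kappa\,\log(2\kappa/\varepsilon)$ iterations reduce the error by a factor $\varepsilon$. When the invariant matrices commute, the same statements hold for the original algorithm.
\end{theorem}

The proof applies to any invariant initial point in $[\alpha I,\beta I]$, and every invariant $S>0$ enters this interval in one step. Our second result concerns the original algorithm for an arbitrary group.

\begin{theorem}\label{thm:orig}
Let $R>0$, let $S_0$ be invariant with $0<S_0\le\beta I$, and let $S_{n+1}=K(S_n)$. Then
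\begin{align}
  \Delta(S_{n+1})&\le\Big(1-\frac1\kappa\Big)\Delta(S_n) &&\text{for all } n,\label{eq:orig1}\\
  \Delta(S_{n+1})&\le\Big(1-\frac1{2\sqrt\kappa}\Big)\Delta(S_n) &&\text{whenever } \Delta(S_n)\le\tfrac12\sqrt{\alpha\beta}.\label{eq:orig2}
\end{align}
For $S_0=\E(R^{1/2})^2$ and $\varepsilon\in(0,1)$, we have $\Delta(S_n)\le\varepsilon\Delta(S_0)$ as soon as
\begin{equation}\label{eq:count}
  n\ge\kappa\log(11d)+2\sqrt\kappa\,\log(1/\varepsilon)+3 .
\end{equation}
\end{theorem}

Inequality~\eqref{eq:orig1} improves on~\cite{CIR} only by a constant factor. The gain in order is in~\eqref{eq:orig2} and~\eqref{eq:count}. Our third result has no condition number and allows singular inputs. It assumes $\E(R)>0$, which can be arranged by restricting to the support of $\E(R)$.

\begin{theorem}\label{thm:free}
Let $R\ge0$ with $\E(R)>0$, and put $F_\star=\Tr R-\min_{S\in\PG}B(R,S)^2$. Then Algorithm~\ref{alg:log} is well defined, and for all $n\geq1$
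\begin{equation}\label{eq:free}
  \min_{0\le k<n}\Delta(S_k)\le\frac{\log d}{n}\,F_\star .
\end{equation}
\end{theorem}

\subsection{Relationship with the Bures-Wasserstein barycenter problem}

The barycenter problem is an instance of~\eqref{eq:problem}, but the embedding of~\cite{BRT} makes $\kappa$ depend on the ratios of the weights. A direct treatment gives better constants. For~\eqref{eq:bary}, every matrix counts as invariant, and we set
\begin{gather*}
  M(S)=\sum_j\omega_j\,S^{-1/2}(S^{1/2}X_jS^{1/2})^{1/2}S^{-1/2},\\
  \alpha=\Big(\sum_j\omega_j\sqrt{\lmin(X_j)}\Big)^2,\qquad \beta=\lmax\Big(\sum_j\omega_jX_j\Big).
\end{gather*}
The maps $K$ and $L$ are given by~\eqref{eq:KL}, so that $K$ is the iteration of~\cite{AE}. The initial point is $(\sum_j\omega_jX_j^{1/2})^2$.

\begin{corollary}\label{cor:bary}
Let $X_1,\dots,X_m>0$, let $\omega$ be a probability vector, and let $T$ be the barycenter. Then Theorems~\ref{thm:main} and~\ref{thm:orig} hold with $\kappa=\beta/\alpha$ and
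$\Delta(S)=\sum_j\omega_j\big(B(X_j,S)^2-B(X_j,T)^2\big)$. The bound~\eqref{eq:free} holds with $F_\star=\Tr T$.
\end{corollary}

\section{The fixed-point equation and bounds on the fidelity}\label{sec:fixed}

In this section $R>0$, and $S>0$ is invariant. The matrix
\[
  P(S)=S^{-1/2}(S^{1/2}RS^{1/2})^{1/2}S^{-1/2}
\]
satisfies $P(S)SP(S)=R$ and $\E(P(S))=M(S)$. Moreover, $F(R,S)^{1/2}=\Tr[M(S)S]$. It is shown in~\cite[Section 4]{BRT} that the solution $T$ is positive definite and obeys the fixed-point equation $M(T)=I$. Hence $B(R,T)^2=\Tr R-\Tr T$, and
\begin{equation}\label{eq:gap}
  \Delta(S)=\Tr S+\Tr T-2\Tr[M(S)S].
\end{equation}

\begin{lemma}\label{lem:bounds}
We have $P(S)\ge\sqrt\alpha\,S^{-1/2}$ and $M(S)\in[\sqrt\alpha\,S^{-1/2},\sqrt\beta\,S^{-1/2}]$. Moreover, $K(S)\le\beta I$, and both $L(S)$ and $T$ lie in $[\alpha I,\beta I]$.
\end{lemma}

\begin{proof}
Monotonicity of the square root gives $(S^{1/2}RS^{1/2})^{1/2}\ge\sqrt\alpha\,S^{1/2}$, which proves the lower bounds on $P(S)$ and $M(S)$. Concavity and monotonicity give
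\[
  \E\big((S^{1/2}RS^{1/2})^{1/2}\big)\le\big(S^{1/2}\E(R)S^{1/2}\big)^{1/2}\le\sqrt\beta\,S^{1/2},
\]
which proves the upper bound on $M(S)$. Convexity of the square gives $K(S)\le\E(R)\le\beta I$, as in~\cite{BRT}. Taking logarithms in the bounds on $M(S)$, we get
\[
  (\log\alpha)I\le\log S+2\log M(S)\le(\log\beta)I ,
\]
that is, $L(S)\in[\alpha I,\beta I]$. Finally, $T=L(T)$.
\end{proof}

The last step shows one advantage of $L$. The original iterates can fall below $\alpha I$~\cite{Afham}, whereas the logarithm preserves the operator inequalities and rules this out.

We now separate from $M(S)$ the part that is forced by $R\ge\alpha I$, and write
\[
  N(S)=M(S)-\sqrt\alpha\,S^{-1/2}\ge0 .
\]

\begin{lemma}\label{lem:sandwich}
For every invariant matrix $Y$,
\begin{equation}\label{eq:sandwich}
  \operatorname{Re}\Tr\big[Y^\dagger M(S)S^{1/2}\big]\le\|R^{1/2}Y\|_1\le\tfrac12\Tr\big[N(S)(YY^\dagger+S)\big]+\sqrt\alpha\,\|Y\|_1 .
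\end{equation}
\end{lemma}

\begin{proof}
Let $P=P(S)$. Since $PSP=R$, we have $PS^{1/2}=R^{1/2}V$ for a unitary $V$. Therefore $\|R^{1/2}Y\|_1=\|Y^\dagger PS^{1/2}\|_1$. This norm is at least the real part of the trace. In that trace we may replace $P$ by $\E(P)$, because $S^{1/2}Y^\dagger$ is invariant. This proves the lower bound, which is the H\"older argument of~\cite{BRT}.

For the upper bound, write $P=P'+\sqrt\alpha\,S^{-1/2}$, where $P'\ge0$ and $\E(P')=N(S)$. Then
\[
  \|Y^\dagger PS^{1/2}\|_1\le\|Y^\dagger P'S^{1/2}\|_1+\sqrt\alpha\,\|Y\|_1
  \le\|P'^{1/2}Y\|\,\|P'^{1/2}S^{1/2}\|+\sqrt\alpha\,\|Y\|_1 .
\]
The product is at most $\frac12\Tr[P'(YY^\dagger+S)]$, and here $P'$ may be replaced by $N(S)$.
\end{proof}

We need three consequences. They involve the computable quantity
\[
  \delta(S)=\|(M(S)-I)S^{1/2}\| .
\]
The first is the descent inequality of~\cite{AE,BRT}. The second is a weighted form of the variance inequality of~\cite{CMRS}, and can be read as strong convexity relative to $-2\Tr S^{1/2}$ in the sense of~\cite{LFN}.

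\begin{lemma}\label{lem:three}
Let $N=N(S)$ and let $C$ be any invariant Hermitian matrix. Then
\begin{align}
  \Delta(K(S))&\le\Tr T-\Tr K(S)=\Delta(S)-\delta(S)^2,\label{eq:descent}\\
  \Delta(S)&\ge\sqrt\alpha\;Q(S\|T),\label{eq:growth}\\
  2\Tr[CT]&\le\Tr[CNCT]+\Tr[NS]+2\sqrt\alpha\,\|CT^{1/2}\|_1 .\label{eq:master}
\end{align}
\end{lemma}

\begin{proof}
The lower bound in~\eqref{eq:sandwich} with $Y=M(S)S^{1/2}$ reads $F(R,K(S))^{1/2}\ge\Tr K(S)$. By~\eqref{eq:gap}, this is the inequality in~\eqref{eq:descent}. The equality follows by expanding $\delta(S)^2=\Tr[(M(S)-I)^2S]$.

Next, apply the upper bound in~\eqref{eq:sandwich} at the point $T$, where $N(T)=I-\sqrt\alpha\,T^{-1/2}$, with $Y=S^{1/2}$. This gives
\[
  2\Tr[M(S)S]\le\Tr\big[(I-\sqrt\alpha\,T^{-1/2})(S+T)\big]+2\sqrt\alpha\Tr S^{1/2},
\]
which is~\eqref{eq:growth}. For~\eqref{eq:master}, take $Y=CT^{1/2}$ and combine the lower bound at the point $T$ with the upper bound at the point $S$.
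\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:free}}\label{sec:proof1}

We establish two inequalities. The first bounds the decrease of $D(T\|\cdot)$ in one step by $\Delta$ and $Q$. The second compares $Q$ with $D$.

\subsection{First inequality}

\begin{lemma}\label{lem:log}
Let $S\ge\alpha I$ be invariant and let $M=M(S)$. Then
\begin{equation}\label{eq:log}
  \Tr[T\log M]\ge\Tr T-\Tr[MS]+\frac{\sqrt\alpha}{2}\,Q(T\|S).
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\in(0,1)$ and put
\[
  \theta=1-u,\qquad C=(uM+\theta I)^{-1},\qquad W=\sqrt\alpha\,S^{-1/2}.
\]
Then $N(S)=M-W$, and $W\le I$ by the assumption on $S$. By the triangle inequality and by~\eqref{eq:amgm} with $A=S^{-1/2}/u$,
\[
  2\sqrt\alpha\,\|CT^{1/2}\|_1\le2\theta\sqrt\alpha\Tr T^{1/2}+u\sqrt\alpha\Tr S^{1/2}+\frac1u\Tr\big[(C-\theta I)W(C-\theta I)T\big].
\]
We insert this bound in~\eqref{eq:master}. To collect the terms that contain $W$ and $T$, we use
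\[
  \frac1u(C-\theta I)W(C-\theta I)-CWC=\frac\theta u(I-C)W(I-C)-\theta W\le\frac\theta u(I-C)^2-\theta W,
\]
where the identity follows by expanding both sides. Since $\Tr[WS]=\sqrt\alpha\Tr S^{1/2}$, we obtain
\[
  \Tr\Big[\Big(C^2M+\frac\theta u(I-C)^2-2C\Big)T\Big]+\Tr[MS]\ge\theta\sqrt\alpha\;Q(T\|S).
\]
The matrices $C$ and $M$ commute, and $C(uM+\theta I)=I$. Hence the matrix in round brackets equals $(\theta I-C)/u=(M-I)C-I$. Therefore
\[
  \Tr\big[T(M-I)(uM+(1-u)I)^{-1}\big]\ge\Tr T-\Tr[MS]+(1-u)\sqrt\alpha\;Q(T\|S).
\]
We integrate over $u\in(0,1)$. Since $\int_0^1\frac{x-1}{ux+1-u}\,du=\log x$ for $x>0$, the result is~\eqref{eq:log}.
\end{proof}

By the definition of $L$,
\[
  D(T\|S)-D(T\|L(S))=2\Tr[T\log M]+\Tr S-\Tr L(S).
\]
The Golden-Thompson inequality and~\eqref{eq:descent} give $\Tr L(S)\le\Tr[SM^2]=\Tr K(S)\le\Tr T$. With~\eqref{eq:log} and~\eqref{eq:gap}, we conclude that for every invariant $S\ge\alpha I$
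\begin{equation}\label{eq:first}
  D(T\|S)-D(T\|L(S))\ge\Delta(S)+\sqrt\alpha\;Q(T\|S).
\end{equation}

\subsection{Second inequality}

\begin{lemma}\label{lem:compare}
If $0<S\le\beta I$ and $0<T\le\beta I$, then
\begin{equation}\label{eq:second}
  D(T\|S)\le\sqrt\beta\,\big(Q(T\|S)+Q(S\|T)\big).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:klein}, it suffices to show for $s,t>0$ that
\[
  t\log\frac ts-t+s\le\sqrt{\max\{s,t\}}\;(\sqrt t-\sqrt s)^2\Big(\frac1{\sqrt s}+\frac1{\sqrt t}\Big).
\]
If $t\ge s$, then $\log(t/s)\le(t-s)/\sqrt{ts}$. The left side is then at most $(t-s)(\sqrt{t/s}-1)$, which equals the right side. If $t\le s$, the left side is
\[
  \int_t^s\Big(1-\frac tr\Big)dr\le\int_t^s2\Big(1-\sqrt{\frac tr}\,\Big)dr=2(\sqrt s-\sqrt t)^2 ,
\]
and $2\le1+\sqrt{s/t}$.
\end{proof}

\subsection{Combining the inequalities}

By Lemma~\ref{lem:bounds}, $T$ and all iterates, including $S_0=L(I)$, lie in $[\alpha I,\beta I]$. For an invariant $S$ in this interval, \eqref{eq:first}, \eqref{eq:growth} and~\eqref{eq:second} give, in this order,
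\[
  D(T\|S)-D(T\|L(S))\ge\sqrt\alpha\,\big(Q(S\|T)+Q(T\|S)\big)\ge\sqrt{\frac\alpha\beta}\;D(T\|S).
\]
This proves~\eqref{eq:contraction}.

Since $D$ and $Q$ are nonnegative, \eqref{eq:first} also gives $\Delta(S)\le D(T\|S)$. In the other direction, $s^{-1/2}\le\sqrt\kappa\,t^{-1/2}$ for $s,t\in[\alpha,\beta]$, so $Q(T\|S)\le\sqrt\kappa\,Q(S\|T)$ by~\eqref{eq:klein}. With~\eqref{eq:second} and~\eqref{eq:growth}, we get
\[
  D(T\|S)\le\sqrt\beta\,(1+\sqrt\kappa)\,Q(S\|T)\le2\kappa\,\Delta(S).
\]
These two comparisons and~\eqref{eq:contraction} imply~\eqref{eq:mainrate}. This proves Theorem~\ref{thm:main}. \qed

\subsection{Removing the condition number}

We now prove Theorem~\ref{thm:free}. Suppose first that $R>0$, so that $F_\star=\Tr T$. Let $c=\Tr T/d$, which lies in $[\alpha,\beta]$. Since $M(cI)=c^{-1/2}M(I)$, we have $L(cI)=S_0$. Summing~\eqref{eq:first} over the points $cI,S_0,\dots,S_{n-1}$ gives
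\[
  \sum_{k=0}^{n-1}\Delta(S_k)\le D(T\|cI)=\Tr[T\log(T/c)]\le F_\star\log d ,
\]
where we used $T/c\le dI$. This implies~\eqref{eq:free}.

Now let $R\ge0$ with $\E(R)>0$. For invariant $S>0$, the matrix $X=S^{1/2}RS^{1/2}$ satisfies $X^{1/2}\ge X/\sqrt{\lmax(X)}$ and $\E(X)>0$. Hence $M(S)>0$, so each iterate is well defined and depends continuously on $R$. The optimal value is also continuous in $R$, by the triangle inequality for $B$. We apply~\eqref{eq:free} to $R+\eta I$ and let $\eta\to0$. \qed

\section{Proof of Theorem~\ref{thm:orig}}\label{sec:proof2}

In view of~\eqref{eq:descent}, we need to bound $\Delta(S)$ by $\delta(S)^2$. The following lemma does so without any lower bound on $S$.

\begin{lemma}\label{lem:PL}
Let $S$ be invariant with $0<S\le\beta I$, and let $\delta=\delta(S)$. Then $\Delta(S)\le\kappa\,\delta^2$. If $\delta<\sqrt\alpha$, then also
\begin{equation}\label{eq:localPL}
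  \Delta(S)\le\frac{\sqrt\beta\,\delta^2}{\sqrt\alpha-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mu:=\kappa^{-1/2}<1$, since otherwise we can increase $\beta$ slightly and take a limit. Let $N=N(S)$ and let $A>0$ be invariant. We apply~\eqref{eq:master} with $C=(N+A)^{-1}$, and bound its last term by $\alpha\Tr A^{-1}+\Tr[CACT]$ using~\eqref{eq:amgm}. This yields
\[
  \Tr[(N+A)^{-1}T]\le\Tr[NS]+\alpha\Tr A^{-1}.
\]
Suppose that $N+A\ge I$. Since $T\le\beta I$, we have
\[
  \Tr T\le\Tr[(N+A)^{-1}T]+\beta\Tr[I-(N+A)^{-1}].
\]
Substituting both bounds in~\eqref{eq:gap}, we obtain
\begin{equation}\label{eq:certificate}
  \Delta(S)\le\Tr\Big[\beta\big(I-(N+A)^{-1}\big)+\alpha A^{-1}+(I-N)S-2\sqrt\alpha\,S^{1/2}\Big].
\end{equation}

We take $A=a(N)$ for a scalar function $a$, and expand~\eqref{eq:certificate} by~\eqref{eq:klein} over the eigenvalues $\nu\ge0$ of $N$ and $y\in(0,\sqrt\beta\,]$ of $S^{1/2}$. The summand is
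\[
  e(\nu,y)=\beta\Big(1-\frac1{\nu+a(\nu)}\Big)+\frac\alpha{a(\nu)}+(1-\nu)y^2-2\sqrt\alpha\,y .
\]
Since $(M(S)-I)S^{1/2}=\sqrt\alpha\,I-(I-N)S^{1/2}$, the quantity $\delta^2$ has an expansion with the same weights. Its summand is $\gamma^2$, where $\gamma=\sqrt\alpha-(1-\nu)y$.

If $\nu\le1-\mu$, we choose $a(\nu)=1-\nu$. Then $e=\gamma^2/(1-\nu)\le\sqrt\kappa\,\gamma^2$. If $\nu>1-\mu$, we choose $a(\nu)=\mu\nu/(1-\mu)$, so that $\nu+a(\nu)>1$. With $v=\sqrt\beta-y\ge0$ we then have
\[
  e=\beta-\frac{(\sqrt\beta-\sqrt\alpha)^2}{\nu}+(1-\nu)y^2-2\sqrt\alpha\,y=v^2-\frac{(v-\gamma)^2}{\nu}\le v^2 .
\]
In this case $\gamma\ge\sqrt\alpha-\mu y=\mu v$, so $e\le\kappa\gamma^2$. Summing proves $\Delta(S)\le\kappa\delta^2$.

Now assume $\delta<\sqrt\alpha$, and let $x$ be a unit eigenvector of $N$ with eigenvalue $\nu$. Then
\[
  \sqrt\alpha-(1-\nu)\langle x,S^{1/2}x\rangle=\langle x,(M(S)-I)S^{1/2}x\rangle\le\delta ,
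\]
so $1-\nu\ge(\sqrt\alpha-\delta)/\sqrt\beta>0$. We may therefore choose $a(\nu)=1-\nu$ for all eigenvalues. Then $e=\gamma^2/(1-\nu)$, and summing proves~\eqref{eq:localPL}.
\end{proof}

By Lemma~\ref{lem:bounds}, all iterates satisfy $0<S_n\le\beta I$. Thus~\eqref{eq:descent} and the first bound of Lemma~\ref{lem:PL} give~\eqref{eq:orig1}. Next, either $\delta^2>\alpha/4$, or~\eqref{eq:localPL} gives $\Delta\le2\sqrt\kappa\,\delta^2$. Hence
\begin{equation}\label{eq:twophase}
  \Delta(S_n)-\Delta(S_{n+1})\ge\min\Big\{\frac\alpha4,\;\frac{\Delta(S_n)}{2\sqrt\kappa}\Big\}.
\end{equation}
The second entry is the smaller one exactly when $\Delta(S_n)\le\frac12\sqrt{\alpha\beta}$. This proves~\eqref{eq:orig2}.

For $S_0=K(I)$, inequality~\eqref{eq:descent} gives $\Delta(S_0)\le\Tr T\le d\beta$. By~\eqref{eq:orig1}, the error is at most $\beta/4$ after $\lceil\kappa\log(4d)\rceil$ steps. By~\eqref{eq:twophase}, it is at most $\frac12\sqrt{\alpha\beta}$ after $\lceil\kappa\rceil$ further steps. Another $\lceil2\sqrt\kappa\log(1/\varepsilon)\rceil$ steps reduce it by the factor $\varepsilon$. Since $4e<11$, this proves~\eqref{eq:count}. \qed

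\begin{remark}
Lemma~\ref{lem:PL} applies to the iterates of both algorithms, and $\delta(S_n)$ is available once $M(S_n)$ has been computed. It therefore serves as a stopping criterion.
\end{remark}

\section{Proof of Corollary~\ref{cor:bary}}\label{sec:proofcor}

The barycenter is positive definite and satisfies $M(T)=I$~\cite{AE,BJL}. Hence~\eqref{eq:gap} holds. Apart from this, the proofs above for positive definite inputs use only Lemmas~\ref{lem:bounds} and~\ref{lem:sandwich}.

Apply these two lemmas to each $X_j$, with the trivial group and with $\lmin(X_j)$ in place of $\alpha$, and average with the weights $\omega_j$. The lower bound on $M(S)$ and both bounds in~\eqref{eq:sandwich} are linear in the pair $(M(S),\sqrt\alpha)$. They therefore hold with $\sqrt\alpha=\sum_j\omega_j\sqrt{\lmin(X_j)}$, and with $\sum_j\omega_j\|X_j^{1/2}Y\|_1$ in place of $\|R^{1/2}Y\|_1$.

The upper bounds $M(S)\le\sqrt\beta\,S^{-1/2}$ and $K(S)\le\beta I$ follow from operator concavity of the square root and operator convexity of the square, now applied to the weighted sum. The bounds on $L(S)$ and $T$ then follow as before. \qed

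\section{Application to quantum information theory}\label{sec:qi}

Let $\rho$ be a quantum state and take $R=\rho$. Then $F_\star$ is the largest fidelity between $\rho$ and an invariant state~\cite[Section 7]{BRT}. For $\sigma=S/\Tr S$ we have
\[
  \Delta(S)=F_\star+\Tr S-2\sqrt{F(\rho,\sigma)\Tr S}\ge F_\star-F(\rho,\sigma).
\]
Each of our bounds therefore controls the error in the fidelity of the normalized iterates.

\begin{itemize}
\item \emph{Fidelity of coherence.} Here the invariant matrices are diagonal, so the original algorithm is covered by Theorems~\ref{thm:main} and~\ref{thm:free}. For $\rho>0$ it needs $\sqrt\kappa\log(2\kappa/\varepsilon)$ iterations, with $\kappa=\max_i\rho_{ii}/\lmin(\rho)$.

\item \emph{Max-conditional entropy.} Here $\E(\rho_{AB})=I_A\otimes\rho_B/d_A$ and $H_{\max}(A|B)_\rho=\log(d_AF_\star)$~\cite{KRS}. For $\rho_{AB}>0$, Theorem~\ref{thm:main} applies with $\kappa=\lmax(\rho_B)/(d_A\lmin(\rho_{AB}))$. For an arbitrary state, Theorem~\ref{thm:free} gives $H_{\max}(A|B)_\rho$ to additive error $\varepsilon\le1$ in $O(\varepsilon^{-1}\log(d_Ad_B))$ iterations, with no regularization of $\rho_{AB}$.

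\item \emph{Fidelity of asymmetry.} For any group and any state, one of the first $\lceil(\log d)/\varepsilon\rceil$ normalized iterates of Algorithm~\ref{alg:log} has fidelity at least $(1-\varepsilon)F_\star$.
\end{itemize}

\section{Tightness and comparison with other methods}\label{sec:tight}

The worst-case asymptotic rate of the original algorithm can be found exactly.

\begin{proposition}\label{prop:sharp}
Let $R>0$ and $\kappa_R=\lmax(R)/\lmin(R)$. From every invariant $S_0>0$, the iterates $S_{n+1}=K(S_n)$ satisfy
\begin{equation}\label{eq:sharp}
  \limsup_{n\to\infty}\Delta(S_n)^{1/n}\le\Big(\frac{\sqrt{\kappa_R}-1}{\sqrt{\kappa_R}+1}\Big)^4 .
\end{equation}
For every $\kappa_R>1$, equality holds for a qubit instance on which $K=L$.
\end{proposition}

The upper bound is proved in Appendix~\ref{app:local}. For the equality, let the invariant matrices be the diagonal $2\times2$ matrices. Let $R$ have diagonal entries $r_1,r_2$ and determinant $b^2$, with $b>0$, and write $S=\diag(y_1^2,y_2^2)$ with $y_1,y_2>0$. Every positive definite $2\times2$ matrix satisfies $X^{1/2}=(X+\sqrt{\det X}\,I)/(\Tr X+2\sqrt{\det X})^{1/2}$. This formula shows that
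\begin{equation}\label{eq:qubit}
  B(R,S)^2=\Tr R+|y|^2-2\sqrt{y^\top Ey},\qquad E=\begin{pmatrix}r_1&b\\ b&r_2\end{pmatrix},
\end{equation}
and that both algorithms act as $y\mapsto Ey/\sqrt{y^\top Ey}$. They are thus the power method for $E$. Minimizing over the length of $y$ gives $F_\star=\lmax(E)$ and $\Delta(S)\ge\lmax(E)-y^\top Ey/|y|^2$.

\paragraph{The order $\sqrt\kappa$ is optimal.}
Let $R$ have eigenvalues $1$ and $\kappa_R$, with $r_1=r_2$. Then $E$ has eigenvalues $\frac12(\sqrt{\kappa_R}\pm1)^2$ and eigenvectors $(1,\pm1)$. Start from any $y$ with $y_1\ne y_2$. The tangent of the angle $\phi_n$ between the iterate and $(1,1)$ is multiplied at each step by $(\sqrt{\kappa_R}-1)^2/(\sqrt{\kappa_R}+1)^2$. Since $\Delta(S_n)\ge2\sqrt{\kappa_R}\,\sin^2\phi_n$, equality holds in~\eqref{eq:sharp}.

As $\kappa\le\kappa_R$, this rate is at least $1-8/\sqrt\kappa$. So neither algorithm admits a bound proportional to $(1-1/\xi)^n$ with $\xi<\sqrt\kappa/8$. The default initial point corresponds to $y\propto E(1,1)^\top$, which is not an eigenvector once $r_1\neq r_2$. A small perturbation of $R$ therefore gives nearly the same rate from that point too.

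\paragraph{A one-step bound on the error cannot give $\sqrt\kappa$.}
Let $r_1=2$, $r_2=1$ and $b\to0$. Then $\kappa=6/b^2+O(1)$ and $F_\star=2+O(b^2)$. For $y_1=O(b)$ and $y_2=1+O(b^2)$, equation~\eqref{eq:qubit} gives
\[
  B(R,S)^2=2-y_1^2-2by_1+O(b^4).
\]
The point $y=(b,1)$ defines a matrix $S\in[\alpha I,\beta I]$, and it is mapped to $(3b+O(b^3),\,1+O(b^2))$. Hence
\[
  \frac{\Delta(K(S))}{\Delta(S)}=1-12b^2+O(b^4)=1-\frac{72}{\kappa}+O(\kappa^{-2}).
\]
Thus~\eqref{eq:orig1} also has the optimal order, and Theorem~\ref{thm:main} could not have been proved by tracking $\Delta$ one step at a time.

\subsection{Other methods}

Table~\ref{tab:comparison} compares the proven guarantees. We have not run numerical experiments, and we make no claim about running times in practice.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Algorithm & Iterations \\
\midrule
Original, general group~\cite{BRT} & dimension-dependent \\
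Original, commuting case~\cite{BRT} & $\kappa^{3/2}\log(1/\varepsilon)$ \\
Riemannian descent with small step, barycenter~\cite{ACGS} & $\kappa^{5/2}\log(1/\varepsilon)$ \\
Unit step with eigenvalue clipping~\cite{Afham} & $\kappa^{3/2}\log(1/\varepsilon)$ \\
Original~\cite{CIR} & $\kappa\log(1/\varepsilon)$ \\
\midrule
Original, general group (Theorem~\ref{thm:orig}) & $\kappa\log d+\sqrt\kappa\log(1/\varepsilon)$ \\
Original, commuting case (Theorem~\ref{thm:main}) & $\sqrt\kappa\log(\kappa/\varepsilon)$ \\
Algorithm~\ref{alg:log}, general group (Theorem~\ref{thm:main}) & $\sqrt\kappa\log(\kappa/\varepsilon)$ \\
\bottomrule
\end{tabular}
\caption{Iterations needed to reduce the error by a factor $\varepsilon$, up to absolute constants.}
\label{tab:comparison}
\end{table}

\section{Conclusion and further directions}

Bures projections and Bures-Wasserstein barycenters can be computed in $O(\sqrt\kappa\log(\kappa/\varepsilon))$ fixed-point iterations, independently of the dimension. The order $\sqrt\kappa$ is optimal for the two iterations considered here.

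For the original algorithm with noncommuting invariant matrices, our bound still has an initial phase of length $O(\kappa\log d)$, and we do not know whether it is needed. The proof of Theorem~\ref{thm:main} does not carry over, because $\log(MSM)\ne\log S+2\log M$ in general. Our lower bound also says nothing about other first-order methods, and it would be interesting to know whether momentum gives a global rate of order $\kappa^{1/4}$.

\begin{thebibliography}{99}

\bibitem{AE} P.~C. \'Alvarez-Esteban, E. del Barrio, J.~A. Cuesta-Albertos and C. Matr\'an, A fixed-point approach to barycenters in Wasserstein space, J. Math. Anal. Appl. 441, 744 (2016).

\bibitem{BJL} R. Bhatia, T. Jain and Y. Lim, On the Bures-Wasserstein distance between positive definite matrices, Expo. Math. 37, 165 (2019).

\bibitem{CMRS} S. Chewi, T. Maunu, P. Rigollet and A.~J. Stromme, Gradient descent algorithms for Bures-Wasserstein barycenters, Conference on Learning Theory, 1276 (2020).

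\bibitem{Sra} S. Sra, The $p$-Bures-Wasserstein distance via $3\times3$ block matrices, arXiv:2610.15889 (2026).

\bibitem{BRT} S. Brahmachari, R. Rubboli and M. Tomamichel, A fixed-point algorithm for matrix projections with applications in quantum information, arXiv:2312.14615.

\bibitem{ACGS} J.~M. Altschuler, S. Chewi, P. Gerber and A.~J. Stromme, Averaging on the Bures-Wasserstein manifold: dimension-free convergence of gradient descent, NeurIPS (2021); corrected version at arXiv:2106.08502.

\bibitem{Afham} A. Afham, Projected Riemannian gradient descent for the Bures-Wasserstein barycenter: dimension-independent linear convergence at unit step size, arXiv:2609.03762 (2026).

\bibitem{CIR} \emph{Conditional independence repair by linearized optimal transport}, arXiv:2612.34120, Section 5.4 (2026).

\bibitem{LCL} C.-M. Lin, H.-C. Cheng and Y.-H. Li, Maximum-likelihood quantum state tomography by Cover's method with non-asymptotic analysis, arXiv:2110.00747 (2021).

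\bibitem{Zhao} R. Zhao, The generalized multiplicative gradient method for a class of convex optimization problems over symmetric cones, arXiv:2207.13198.

\bibitem{Arimoto} S. Arimoto, An algorithm for computing the capacity of arbitrary discrete memoryless channels, IEEE Trans. Inf. Theory 18, 14 (1972).

\bibitem{CT} I. Csisz\'ar and G. Tusn\'ady, Information geometry and alternating minimization procedures, Statistics and Decisions, Suppl. 1, 205 (1984).

\bibitem{BhatiaMA} R. Bhatia, \emph{Matrix Analysis}, Springer (1997).

\bibitem{LFN} H. Lu, R.~M. Freund and Y. Nesterov, Relatively smooth convex optimization by first-order methods, and applications, SIAM J. Optim. 28, 333 (2018).

\bibitem{KRS} R. K\"onig, R. Renner and C. Schaffner, The operational meaning of min- and max-entropy, IEEE Trans. Inf. Theory 55, 4337 (2009).

\bibitem{BhatiaPD} R. Bhatia, \emph{Positive Definite Matrices}, Princeton University Press (2007).

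\bibitem{OR} J.~M. Ortega and W.~C. Rheinboldt, \emph{Iterative Solution of Nonlinear Equations in Several Variables}, Academic Press (1970).

\end{thebibliography}

\appendix
\section{Asymptotic rate of the original algorithm}\label{app:local}

We prove~\eqref{eq:sharp}. Since $S_1\le\beta I$, Theorem~\ref{thm:orig} and~\eqref{eq:growth} show that $S_n\to T$. The map $K$ is smooth near $T$, so $\limsup_n\|S_n-T\|^{1/n}$ is at most the spectral radius of its derivative $DK(T)$~\cite[Section 10.1]{OR}. Moreover, $\Delta(S)=O(\|S-T\|^2)$, because $T$ is an interior minimum. It therefore suffices to show that the spectrum of $DK(T)$ lies in $[0,1-1/k]$, where
\[
  k=\frac{(\sqrt{\kappa_R}+1)^2}{4\sqrt{\kappa_R}},\qquad 1-\frac1k=\Big(\frac{\sqrt{\kappa_R}-1}{\sqrt{\kappa_R}+1}\Big)^2 .
\]

Let $P=P(T)$, so that $\E(P)=I$. On Hermitian matrices with the Hilbert-Schmidt product, define the positive definite operators
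\[
  \mathcal H(X)=P^{-1}XT+TXP^{-1},\qquad \mathcal L(X)=XT+TX .
\]
Differentiating $P(S)SP(S)=R$ at $T$ in an invariant Hermitian direction $Z$ gives $\dot P=-\mathcal H^{-1}(Z)$. Since $K(S)=M(S)SM(S)$ and $M(T)=I$, it follows that
\[
  DK(T)(Z)=Z-\mathcal L\big(\E(\mathcal H^{-1}(Z))\big).
\]
The operator $\mathcal L$ preserves the invariant matrices. The claim on the spectrum thus follows from
\begin{equation}\label{eq:forms}
  \frac1k\langle Z,\mathcal L^{-1}Z\rangle\le\langle Z,\mathcal H^{-1}Z\rangle\le\langle Z,\mathcal L^{-1}Z\rangle\qquad\text{for invariant Hermitian } Z .
\end{equation}
To prove~\eqref{eq:forms}, we maximize over Hermitian $X$ in
\[
  \langle Z,\mathcal H^{-1}Z\rangle=\max_X\big\{2\langle X,Z\rangle-2\Tr[TXP^{-1}X]\big\}.
\]
The same formula with $I$ in place of $P$ gives $\langle Z,\mathcal L^{-1}Z\rangle$, and there the maximizer is invariant.

The map $(X,P)\mapsto XP^{-1}X$ is jointly operator convex~\cite{BhatiaPD}. Hence $\E(XP^{-1}X)\ge\E(X)^2$. Together with $\langle X,Z\rangle=\langle\E(X),Z\rangle$, this gives the upper bound in~\eqref{eq:forms}.

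For the lower bound we use the Kantorovich inequality~\cite{BhatiaPD}. It states that a unital positive map satisfies $\E(J^{-1})\le\frac{(p+q)^2}{4pq}\E(J)^{-1}$ whenever $J\in[pI,qI]$ with $p>0$. Take $J=T^{1/4}PT^{1/4}$. Monotonicity of the square root allows $p=\sqrt{\lmin(R)}$ and $q=\sqrt{\lmax(R)}$. Since $\E(J)=T^{1/2}$, we obtain $\E(P^{-1})\le kI$. For invariant $X$ this gives $\Tr[TXP^{-1}X]\le k\Tr[TX^2]$. Restricting the maximum to invariant $X$ proves the lower bound in~\eqref{eq:forms}. \qed

\end{document}
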